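# Kaluza-Klein stability of two non-supersymmetric supergravity solutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We settle the linear stability of two non-supersymmetric solutions that had been tested only against a few homogeneous modes. The stretched $AdS_5\times CP^3$ solution of eleven-dimensional supergravity is unstable. We construct an exact fluctuation in the $\mathbf{14}$ of $SO(5)$ with $m^2L^2=-16/3$, below the Breitenlohner-Freedman bound. The type IIB solution $AdS_2\times M_8$, with $M_8$ an Einstein $U(1)$ bundle over $N(1,1)$, is stable. Using the fact that $M_8$ is locally $SU(3)$, we derive closed mass formulas that cover every bosonic mode at every Kaluza-Klein level. All the squared masses are real and lie strictly above the bound.

## 1. Introduction

An anti-de Sitter vacuum is perturbatively stable when none of its fluctuations violates the Breitenlohner-Freedman (BF) bound [1]. Without supersymmetry this must be checked for the whole Kaluza-Klein tower. A truncation is not enough, since a vacuum can be stable in gauged supergravity and still have tachyons at higher levels [2]. Complete criteria exist for Freund-Rubin solutions [3], and exceptional field theory has established the stability of some vacua with internal flux that come from maximal gauged supergravity [4]. Such examples bear on the conjecture that every non-supersymmetric $AdS$ vacuum decays [5].

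Eleven-dimensional supergravity has two homogeneous $AdS_5\times CP^3$ solutions. The first carries the Fubini-Study metric [6]. Martin and Reall computed its spectrum and found it stable, with some scalars exactly at the bound [7], although it decays through an instanton [8]. In the second solution the $S^2$ fibers of $CP^3\to S^4$ are stretched [9]. Its metric is neither Kähler nor Einstein, so the analysis of [7] does not apply. A recent study found no M5-brane instability of this solution and asked whether the instanton of [8] persists [10]. In type IIB theory, a related construction gives a non-supersymmetric $AdS_2\times M_8$ solution, with $M_8$ an Einstein $U(1)$ bundle over $N(1,1)$ [11].

The closest earlier work is that of Imaanpur and Zameni [12]. They computed the masses of three homogeneous modes of the stretched $CP^3$ and seven of $M_8$, reported no instability, and left general perturbations open. We know of no later treatment of the higher modes.

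In this paper we decide both cases. In Section 2 we show that the stretched solution is unstable, by solving the linearized equations exactly in one inhomogeneous sector. In Section 3 we show that the $AdS_2$ solution is stable against all bosonic perturbations. There we use the parallel 3-form of $SU(3)$ to contract the field equations to a small closed system for one-forms, whose determinant factorizes at every level. The two sections are independent and each has its own notation.

## 2. Instability of the stretched $AdS_5\times CP^3$ compactification

Let $e^i$ be an orthonormal frame on the unit $S^4$, with volume form $\omega_4$. Let $\theta^a$, $a=1,2$, be the covariantized frame on the unit $S^2$ fiber. The two solutions are [9]

$$ds^2=ds^2_{AdS_5}+e^ie^i+s\,\theta^a\theta^a,\qquad F_4=\frac2s\,\omega_4+2s\,K\wedge\theta^{12}. \tag{1}$$

The Fubini-Study solution has $s=1$ and $L^2=2$. The stretched one has $s=2$ and $L^2=8/3$, so its BF bound is $m^2\ge-4/L^2=-3/2$.

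The forms $K,R_1,R_2$ are self-dual on the base and depend on the point of the fiber. As matrices they square to $-1$, with $R_1K=R_2$ and $R_1R_2=-K$. They obey [9]

$$D\theta^a=R_a,\quad DR_1=\theta^2\wedge K,\quad DR_2=-\theta^1\wedge K,\quad dK=\theta^1\wedge R_2-\theta^2\wedge R_1, \tag{2}$$

where $D$ includes the $U(1)$ connection on the index $a$. The horizontal covariant derivative $D_i$ annihilates $K$.

Take a quadratic harmonic $Y$ on $S^4$, so that $\nabla^2Y=-10Y$. Its traceless Hessian $S$ satisfies

$$\nabla_kS_{ij}=-\delta_{ki}\partial_jY-\delta_{kj}\partial_iY+\tfrac12\delta_{ij}\partial_kY. \tag{3}$$

We split $S$ into the parts $S^\pm=\frac12(S\mp KSK)$ that commute and anticommute with $K$. We normalize the integral over $CP^3$ by $\langle Y^2\rangle=1$. Then $\langle|dY|^2\rangle=10$, $\langle S^+_{ij}S^+_{ij}\rangle=15$ and $\langle S^-_{ij}S^-_{ij}\rangle=30$.

Let $\varphi$ be a function on $AdS_5$ with $\Box\varphi=m^2\varphi$. We deform the solution to

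$$ds^2=e^{2A\varphi Y}ds^2_{AdS_5}+e^{2B\varphi Y}\hat g_{ij}e^ie^j+s\,e^{2C\varphi Y}\theta^a\theta^a,\qquad \hat g=e^{\varphi\hat h},\quad \hat h=uS^++wS^-, \tag{4}$$

and add $\varphi\,a$ to the 3-form potential, where $a=x_1a_1+x_2a_2+x_3a_3$ and

$$a_1=Y R_a\wedge\theta^a,\qquad a_2=*_4dY,\qquad a_3=\theta^{12}\wedge KdY. \tag{5}$$

The amplitudes $A,\dots,x_3$ are constants.

Two further deformations are needed, both of which would be pure gauge for constant $\varphi$. The first is $\xi\varphi$ times the pair $(\mathcal L_Vg,\ i_VF_4)$, where $V$ is the horizontal lift of $\nabla Y$. It introduces the orthonormal component $h_{ai}=-\sqrt s\,\xi\,(R_adY)_i$. The second is $\beta\varphi$ times the 3-form

$$d(\theta^a\wedge R_adY)=-5a_1-2a_2-2a_3+2a_4,\qquad a_4=\tfrac12\theta^a\wedge(SR_a+R_aS). \tag{6}$$

With these included, the total amplitudes in (4) and (5) become

$$\begin{gathered}B'=B-\tfrac52\xi,\qquad u'=u+2\xi,\qquad w'=w+2\xi,\\ x_1'=x_1-5\beta,\qquad x_2'=x_2+\tfrac2s\xi-2\beta,\qquad x_3'=x_3-2s\xi-2\beta.\end{gathered} \tag{7}$$

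Let us check that this ansatz is consistent. Under the isotropy group $SU(2)\times U(1)$, the tangent space is $\mathbf 2_{\pm1}+\mathbf 1_{\pm2}$ and $\mathbf{14}=\mathbf 1_0+\mathbf 2_{\pm1}+\mathbf 3_0+\mathbf 3_{\pm2}$. By Frobenius reciprocity the $\mathbf{14}$ occurs seven times among symmetric tensors and eight times among 3-forms. The antipodal map of the fiber preserves (1). The harmonics even under it are exactly the five tensors and four 3-forms above. This map reverses the orientation, but the Chern-Simons term plays no role, since $F_4\wedge d(\varphi a)=0$ by degree. The linearized equations therefore stay in the even sector.

Varying the ten amplitudes then imposes all the internal equations and the trace of the $AdS_5$ Einstein equation. The remaining equations are proportional to $\partial_\mu\varphi$ or to the traceless part of $\nabla_\mu\nabla_\nu\varphi$. These tensors have divergences $m^2\varphi$ and $\frac45(m^2-5/L^2)\partial_\nu\varphi$, so for $m^2<0$ the remaining equations follow from the Bianchi identities.

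It is therefore enough to make the quadratic action stationary. Reducing $R-\frac12|F_4|^2$ gives the Lagrangian $-\mathcal G(\partial\varphi)^2-\mathcal V\varphi^2$, and we need a critical point of $\mathcal V-m^2\mathcal G$. For a total internal perturbation $(h_{mn},a)$ with trace $h$, the kinetic coefficient is

$$\mathcal G=\Big\langle\tfrac14h_{mn}h^{mn}+\tfrac1{12}h^2-12\big(AY+\tfrac16h\big)^2+\tfrac12|a|^2\Big\rangle .$$

In our case this reads

$$\begin{aligned}\mathcal G={}&4B'^2+2C^2+\tfrac43(2B'+C)^2-\tfrac43(3A+4B'+2C)^2+\tfrac{15}4(u'^2+2w'^2)\\&+10s\,\xi^2+\tfrac2sx_1'^2+5x_2'^2+\tfrac5{s^2}x_3'^2+\tfrac{30}s\beta^2.\end{aligned} \tag{8}$$

To find $\mathcal V$ we set $\varphi=1$, so that $\xi$ and $\beta$ drop out. We split the curvature into horizontal and vertical parts and integrate by parts. Writing $A,B,C$ for $AY,BY,CY$ in the next formula, the potential density to second order is

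$$e^{5A+4B+2C}\Big[\frac{20}{L^2}e^{-2A}-e^{-2B}(\hat R+\mathcal N)-\frac{e^{-2C}}s\Big(2-\frac14|\partial_a\hat h|^2\Big)+\frac s4e^{2C-4B}\hat g^{ik}\hat g^{jl}R_{a\,ij}R_{a\,kl}+\frac12|F_4|^2\Big], \tag{9}$$

where

$$\mathcal N=20(\nabla A)^2+6(\nabla B)^2+2(\nabla C)^2+30\nabla A\cdot\nabla B+20\nabla A\cdot\nabla C+12\nabla B\cdot\nabla C,$$

$$\hat R=12+D_iD_j\hat h_{ij}+\hat R_2,\qquad \hat R_2=-\tfrac14|D\hat h|^2+\tfrac12D_k\hat h_{ij}D_i\hat h_{jk}+\tfrac32|\hat h|^2 .$$

From (3) we get

$$D_iD_j\hat h_{ij}=15(u+2w)Y,\qquad \langle\hat R_2\rangle=\tfrac{15}4(3u^2+4uw+8w^2).$$

The tensor $S^+-\frac13S$ is an $l=2$ harmonic on the fiber, which gives $\langle|\partial_a\hat h|^2\rangle=60(u-w)^2$. The second-order parts of $\hat g^{ik}\hat g^{jl}R_{a\,ij}R_{a\,kl}$ and $|K|^2_{\hat g}$ integrate to $60w^2$ and $15u^2$. For the flux, (2) gives

$$da=f_0Y\omega_4+\big(sf_1YK-2x_3S^+K\big)\wedge\theta^{12}+(x_1-x_3)*_4(R_adY)\wedge\theta^a, \tag{10}$$

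with $f_0=4x_1-10x_2$ and $f_1=(5x_3-2x_1)/s$. The 2-form $S^+K$ has $\langle|S^+K|^2\rangle=15/2$, and its $\hat g$ inner product with $K$ integrates to $-15u$. Collecting terms,

$$\begin{aligned}\mathcal V={}&\tfrac{10}{L^2}(3A+4B+2C)^2-6(5A+2B+2C)^2-\tfrac1s(5A+4B)^2+s(5A+4C)^2\\&-10(20A^2+6B^2+2C^2+30AB+20AC+12BC)-15(u+2w)(5A+2B+2C)\\&-\tfrac{15}4(3u^2+4uw+8w^2)+\tfrac{15}s(u-w)^2+15s\,w^2\\&+\tfrac1{s^2}(5A-4B+2C)^2+\tfrac2sf_0(5A-4B+2C)+\tfrac12f_0^2\\&+2(5A-2C)^2+4f_1(5A-2C)+f_1^2+30u^2+\tfrac{60}sux_3+\tfrac{15}{s^2}x_3^2+\tfrac{10}s(x_1-x_3)^2 .\end{aligned} \tag{11}$$

Now set $s=2$. The table gives a choice of amplitudes and the gradients of (8) and (11) at that point.

| | $A$ | $B$ | $C$ | $u$ | $w$ | $x_1$ | $x_2$ | $x_3$ | $\xi$ | $\beta$ |
|---|---|---|---|---|---|---|---|---|---|---|
| value | −4 | 23 | 20 | −60 | −12 | 144 | 48 | 144 | 12 | 24 |
| $\partial\mathcal G$ | 0 | −24 | 96 | −270 | 180 | 48 | 120 | 120 | 0 | 0 |
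| $\partial\mathcal V$ | 0 | 48 | −192 | 540 | −360 | −96 | −240 | −240 | 0 | 0 |

We see that $\partial\mathcal V=-2\,\partial\mathcal G$ in every column, so this is an exact solution of the linearized equations. It is not pure gauge, because the scalar $|F_4|^2$, which is constant in the background, changes by $360\,\varphi Y$. Its mass is

$$m^2=-2,\qquad m^2L^2=-\frac{16}3<-4 . \tag{12}$$

**The stretched $AdS_5\times CP^3$ solution is therefore perturbatively unstable.**

There are two independent checks. For $s=1$ the amplitudes $(0,2,1,-4,-2,6,1,5,1,1)$ solve the same equations with $m^2L^2=-4$. This is the $\mathbf{14}$ inside the $\mathbf{20'}$ of $SU(4)$ that saturates the bound in [7]. Also, for $s=2$ and constant $Y$, the same reduction gives a $3\times3$ mass matrix of trace $30$, in agreement with the masses $3,9,18$ of [12].

## 3. Stability of the type IIB compactification on $SU(3)$

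We first identify $M_8$. Its metric, given in eqs. (41) and (54) of [12], is built on $CP^2$ with $Ric=6g$, using the canonical $U(2)$ connection of $SU(3)\to CP^2$. For $C=E$, in the notation of [12], the fiber metric is bi-invariant. This two-parameter family contains the bi-invariant metric of $SU(3)$, which has $Ric=3g$. By eq. (44) of [12], the condition $Ric=3g$ forces $e^{2D}=3/16$ and $e^{2C}=1/4$, and these are the values of the solution.

Thus $M_8$ is $SU(3)$ or a finite quotient, and it suffices to prove stability on $SU(3)$. The internal 3-form in the flux is harmonic, so it is a multiple of the Cartan form. In particular the solution is a symmetric background in the sense of [13].

We rescale so that $L=1$. Then $R_{ab}=\frac14\delta_{ab}$, the structure constants obey $f_{acd}f_{bcd}=\delta_{ab}$, and

$$F_5=\Phi-\epsilon\wedge H,\qquad H_{abc}=\sqrt3f_{abc},\qquad \Phi=*H,\qquad |H|^2=4, \tag{13}$$

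where $\epsilon$ is the volume form of $AdS_2$. The BF bound is $m^2\ge-\frac14$. To linear order the field equations split into three independent sets (see e.g. [13]):

$$\Box_{10}(\text{axio-dilaton})=0;\qquad dG_3=0,\ \ d*G_3=-iF_5\wedge G_3;\qquad dF_5=0,\ \ F_5=*F_5,\ \ R_{MN}=\tfrac14\,i_MF_5\cdot i_NF_5. \tag{14}$$

Before solving them we collect some identities on $SU(3)$. Let $S_a$ generate the adjoint action on tensor indices. The left and right Killing vectors act as $\nabla_a\pm\frac12S_a$. Squaring, we find that the Lichnerowicz (or Hodge) Laplacian and the operator $S_a\nabla_a$ are constant on each representation of $SU(3)\times SU(3)$:

$$\lambda\equiv\Delta=\tfrac12(C_L+C_R),\qquad \nu\equiv S_a\nabla_a=\tfrac12(C_L-C_R). \tag{15}$$

The Casimir of Dynkin labels $(p,q)$ is $(p^2+pq+q^2+3p+3q)/9$, so $18\lambda$ and $18\nu$ are integers. From now on we fix such a representation.

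Pointwise we have the decompositions familiar from $PSU(3)$ structures [14],

$$\Lambda^2=\mathbf 8+\mathbf{20},\qquad Sym^2=\mathbf 1+\mathbf 8+\mathbf{27},\qquad \Lambda^3=\mathbf 1+\mathbf 8+\mathbf{20}+\mathbf{27},$$

where $\mathbf{20}=\mathbf{10}+\overline{\mathbf{10}}$. We write $\Pi$ for the projectors and $\delta=-*d*$ for the codifferential. For a one-form $w$, $\nabla w$ denotes the symmetrized derivative. A matrix $M$ acts on $H$ by $(M\cdot H)_{abc}=M_{ad}H_{dbc}+\text{cyclic}$. For a 2-form $b$, a 3-form $r$ and a symmetric tensor $h$ we define

$$(\iota b)_a=\tfrac12H_{abc}b_{bc},\qquad \mathcal Kr=*(H\wedge r),\qquad Eh=h\cdot H,\qquad Tb=i\,\mathcal K\,db. \tag{16}$$

The adjoints are $\iota^\dagger w=i_wH$ and $\mathcal K^\dagger b=*(H\wedge b)$. The operator $T=-i\delta\mathcal K^\dagger$ is self-adjoint, and $Td=0$.

Let $M^T=\pm M$ have pointwise Casimir $C$, which equals $0,1,2,\frac83$ on $\mathbf 1,\mathbf 8,\mathbf{20},\mathbf{27}$. Direct contraction gives $|M\cdot H|^2=[\frac32\pm3(1-\frac C2)]M_{ab}M_{ab}$. Hence $E^\dagger E=\frac92,3,\frac12$ on $\mathbf 1,\mathbf 8,\mathbf{27}$, and $|b\cdot H|^2=3|\Pi_{20}b|^2$. Similarly,

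$$\iota\iota^\dagger=\tfrac32,\qquad \mathcal K\mathcal K^\dagger=1+\iota^\dagger\iota,\qquad \iota\,d=\delta\,\iota^\dagger=\sqrt3\,\nu. \tag{17}$$

By Schur's lemma $\mathcal KE=\iota^\dagger N$, where $N:Sym^2\to\Lambda^1$ is a real multiple of the symmetric tensor $d_{abc}$. Comparing norms on each summand gives

$$NN^\dagger=5,\qquad NE^\dagger=2\iota\mathcal K,\qquad 2EE^\dagger=1+2H\langle H,\cdot\rangle+\mathcal K^\dagger(2\iota^\dagger\iota-1)\mathcal K. \tag{18}$$

The real map $b\mapsto\mathcal K(b\cdot H)$ vanishes on $\mathbf 8$ and is a scalar of modulus $\sqrt3$ on $\mathbf{10}$. It is odd under the outer automorphism of $SU(3)$, which preserves $H$, reverses the orientation and exchanges $\mathbf{10}$ with $\overline{\mathbf{10}}$. The scalar is therefore imaginary. Thus $b\cdot H=i\sqrt3\,\mathcal K^\dagger\Gamma b$, where $\Gamma$ is $0$ on $\mathbf 8$ and $\pm1$ on the two decuplets. Since $H$ is parallel,

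$$d\iota^\dagger w=\mathcal L_wH=E\nabla w+\tfrac{i\sqrt3}2\mathcal K^\dagger\Gamma dw. \tag{19}$$

Define the self-adjoint operator $\mathcal Dw=iN\nabla w$ on one-forms. Applying $i\mathcal K$ to (19), and then taking the adjoint, we get

$$T\iota^\dagger=\iota^\dagger\mathcal D-\tfrac{\sqrt3}2\Gamma d,\qquad \iota T=\mathcal D\iota-\tfrac{\sqrt3}2\delta\Gamma. \tag{20}$$

The product $\mathbf 8\otimes\mathbf{10}$ contains $\mathbf{10}$ once and does not contain $\overline{\mathbf{10}}$. So $\Pi_{20}T\Pi_{20}$ is a fixed multiple of $S_a\nabla_a$ on each decuplet. The multiples follow from $T\,dw=0$ and (20), since $\Pi_8dw=\frac2{\sqrt3}\nu\,\iota^\dagger w$. This gives the first of the identities

$$\Pi_{20}T\Pi_{20}=\nu\Gamma,\qquad \delta\Gamma d=2\nu\mathcal D,\qquad T\Gamma d=\nu d-\tfrac1{\sqrt3}\iota^\dagger\delta d,\qquad \delta\Gamma T=\nu\delta-\tfrac1{\sqrt3}\delta d\,\iota. \tag{21}$$

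The second is $\iota Td=0$. The third follows from the first and (20), and the fourth is its adjoint.

We also take the integrated norm of (19). The left side gives $(\frac32\lambda-3\nu^2)\|w\|^2$. On the right side we use

$$\|\nabla w\|^2=\tfrac12(\lambda-\tfrac12)\|w\|^2+\tfrac12\|\delta w\|^2,\qquad \|\Gamma dw\|^2=(\lambda-2\nu^2)\|w\|^2-\|\delta w\|^2,$$

and obtain $(\lambda-\frac18-\frac32\nu^2)\|w\|^2+\frac12\|\mathcal Dw\|^2$. Therefore

$$\mathcal D^2=\lambda+\tfrac14-3\nu^2. \tag{22}$$

It follows that the one-forms in our representation split into orthogonal blocks, invariant under both $\mathcal D$ and $d\delta$, of two kinds:

(I) A line of coexact forms, on which $\mathcal D=\sigma$ is real and $\sigma^2=\lambda+\frac14-3\nu^2$.

(II) For $\nu=0$, the span of $dY$ and $\mathcal DdY$, where $Y$ is an eigenfunction of $\delta\mathcal Dd$. In an orthonormal basis of one exact and one coexact form,

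$$d\delta=\begin{pmatrix}\lambda&0\\0&0\end{pmatrix},\qquad \mathcal D=k\begin{pmatrix}\cos\theta&\sin\theta\\\sin\theta&-\cos\theta\end{pmatrix},\qquad k=\sqrt{\lambda+\tfrac14}. \tag{23}$$

Indeed, exact forms occur only for $\nu=0$, by (17). They all lie in blocks of type (II), and on the orthogonal complement we diagonalize $\mathcal D$. If $\sin\theta=0$ the second basis vector is absent, which can only remove roots from the determinants below.

We now expand in harmonics on $AdS_2$, built from a function with $\Box\varphi=m^2\varphi$. We allow $m^2$ to be complex and set

$$\mu=m^2-\lambda.$$

The values $m^2=0,2$ satisfy the bound, so we may exclude them. For all other values the vector harmonics $d\varphi$ and $*d\varphi$ are independent, and so are the traceless tensor harmonics formed from their derivatives. The axio-dilaton gives $\mu=0$ at once.

Consider next the 3-form, whose general fluctuation is

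$$G_3=\varphi\,r+d\varphi\wedge b+*d\varphi\wedge q+\varphi\,\epsilon\wedge e.$$

The Bianchi identity gives $r=db$ and $m^2q=-de$, so we can write $q=i\,dy$ with $y$ coexact. The field equation gives

$$m^2b=\delta db+Tb+i\iota^\dagger e,\qquad \delta b=-i\iota q,\qquad e=-i\iota b-\delta q.$$

With $x=\iota b$ these become

$$\delta b=\sqrt3\nu y,\qquad \mu\,dy=dx,\qquad \mu b=Tb+\iota^\dagger(x+\lambda y)-\sqrt3\nu\,dy. \tag{24}$$

We set $n=-\sqrt3\,\delta\Gamma b$ and apply $\iota$ and $\delta\Gamma$ to the last equation. By (20) and (21),

$$\mu x=(\mathcal D+\tfrac32)x+\tfrac12n+\tfrac32(\lambda-2\nu^2)y,\qquad \mu n=\delta dx+3\nu^2(2\mathcal D-1)y. \tag{25}$$

If $x=y=n=0$, then $b$ lies in $\mathbf{20}$ and $\mu b=\nu\Gamma b$, so $\mu=\pm\nu$. Otherwise the system for $(x,y,n)$ is singular in some block. In a block of type (I) its determinant is

$$\mu^3-(\sigma+\tfrac32)\mu^2-(2\lambda-3\nu^2)\mu-3\nu^2(\sigma-\tfrac12)=(\mu-\tfrac12+\sigma)\Big[(\mu-\tfrac12-\sigma)^2-(\lambda+\tfrac12+\sigma)\Big]. \tag{26}$$

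In a block of type (II) with $\mu\ne0$, the system reduces to $[\mu(\mu-\frac32-\mathcal D)-2\delta d]x=0$. With $\mu=1+2\ell$, its determinant vanishes when

$$4\ell^3-(3\lambda+1)\ell=\mp\lambda k\cos\theta \tag{27}$$

holds with the upper sign.

We turn to the metric and the 5-form. Diffeomorphisms remove the traceless part of the $AdS_2$ metric perturbation and the $d\varphi$ term of the mixed components. The general fluctuation is then

$$\begin{aligned}ds^2&=(1+\varphi t)\,ds^2_{AdS_2}+(g_{mn}+\varphi h_{mn})\,\hat e^m\hat e^n,\qquad \hat e^m=dy^m-v^m*d\varphi,\\ F_5&=\Phi+\varphi*r+d\varphi\wedge p+*d\varphi\wedge*p-\epsilon\wedge(H+\varphi\chi),\end{aligned} \tag{28}$$

where internal forms are written in the frame $\hat e^m$. The traceless $AdS_2$ Einstein equations give $\mathrm{tr}\,h=0$ and $\delta v=0$. Self-duality and $dF_5=0$ give

$$\chi=r+Eh+tH,\qquad r=-*dp,\qquad m^2(p+v\wedge H)=*d\chi. \tag{29}$$

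A 4-form has two contractions to a one-form, $(Ip)_a=\langle i_a\Phi,p\rangle$ and $(Jp)_a=\langle e_a\wedge H,p\rangle$. They satisfy $I(v\wedge H)=0$ and $J(v\wedge H)=\frac52v$. Put $W=Ip$, so that $\langle H,r\rangle=-\delta W$.

In the hatted frame, the mixed Einstein equation reads

$$\partial_\alpha\varphi\,(\mathrm{div}\,h-dt)-(*d\varphi)_\alpha(\lambda-\tfrac12-m^2)v=\partial_\alpha\varphi\,W-(*d\varphi)_\alpha\,Jp .$$

The other Einstein equations are $R^\alpha{}_\beta=-\frac14|\mathcal H|^2\delta^\alpha_\beta$ along $AdS_2$ and $R_{mn}=\frac14|\mathcal H|^2g_{mn}-\frac12 i_m\mathcal H\cdot i_n\mathcal H$, with $\mathcal H=H+\varphi(r+Eh)$. Their left sides vary by $(1-\frac\mu2)t\,\delta^\alpha_\beta$ and $-\frac\mu2h+\nabla(\mathrm{div}\,h-dt)$. On the right, $|\mathcal H|^2$ varies by $2\langle H,r\rangle$, and $i_m\mathcal H\cdot i_n\mathcal H$ varies by $\frac32h+E^\dagger Eh+2E^\dagger r$. Altogether,

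$$\mathrm{div}\,h=W+dt,\qquad (\mu+\tfrac12)v=-Jp,\qquad (\mu-2)t=-\delta W, \tag{30}$$

$$\mu h=\tfrac12N^\dagger Nh+2E^\dagger r+2\nabla W+g\,\delta W. \tag{31}$$

To contract these equations to one-forms, we need two identities valid for any 3-form $\alpha$:

$$J*d\alpha=-\delta\mathcal K\alpha,\qquad I*d\alpha=-d\langle H,\alpha\rangle-\iota\delta\alpha-i\sqrt3\,\delta\Gamma\mathcal K\alpha. \tag{32}$$

They are the adjoints of $-*d(w\wedge H)=-\mathcal K^\dagger dw$ and $-*d\,i_w\Phi=(\mathrm{div}\,w)H-\mathcal L_wH+dw\cdot H$.

By (29), the form $P=p+v\wedge H$ is coclosed. Let $R=-*dP=r-\mathcal K^\dagger dv$, so that $\lambda P=*dR$. Then (29) gives

$$\mu P=*d\psi,\qquad \mu R=\lambda\psi-d\beta,\qquad\text{where}\quad \psi=\mathcal K^\dagger dv+Eh+tH,\quad \beta=\delta\psi=\delta Eh-\iota^\dagger dt. \tag{33}$$

Put $X=Nh$ and $\rho=\mathcal KR$. From (17), (19) and (30) we have

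$$\langle H,\psi\rangle=4t,\qquad \mathcal K\psi=dv+\iota^\dagger(X+\sqrt3\nu v),\qquad \iota\beta=-\tfrac12W-2dt+\tfrac i2\mathcal DX. \tag{34}$$

Besides $v$, we use six one-forms $z,\eta,\omega,\tau,u,j$, defined by

$$z=-JP,\quad \eta=\tfrac{\sqrt3}2X+6\nu v,\quad W=i\sqrt3\,\omega,\quad dt=i\sqrt3\,\tau,\quad \iota\rho=\sqrt3\,u,\quad j=i\,\delta\Gamma\beta .$$

By (32), $\delta\rho=\lambda z$. We apply $\mathcal K$ to the equation for $R$, and $\delta E$ to (31). Using (18), (19), (21) and $\delta r=0$, we find

$$\mu\rho=\lambda\mathcal K\psi+iT\beta,\qquad \mu\,\delta Eh=iT\Big[\tfrac2{\sqrt3}\iota^\dagger(\eta+3u)-\rho\Big]+\lambda\iota^\dagger W-\sqrt3\nu\,dW. \tag{35}$$

The seven one-forms now obey a closed system:

$$(\mu-2)v=z,\qquad \mu z=(\lambda-9\nu^2)v+2\nu\eta, \tag{36}$$

$$(\mu-2)\tau=-d\delta\omega,\qquad (\mu-\tfrac12)\omega=-2\tau-\tfrac13\mathcal D\eta, \tag{37}$$

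$$6u=(\mu-\tfrac52)\eta-6\nu\mu v-3\mathcal D\omega, \tag{38}$$

$$\mu u=\lambda(\eta-\tfrac72\nu v)+\mathcal D\big[\tfrac12\omega+2\tau-\tfrac13\mathcal D(\eta-6\nu v)\big]-\tfrac12j, \tag{39}$$

$$\mu j=\delta d(\eta+2u)-2\nu^2(\eta+3u)+\nu\lambda z+6\nu^2\mathcal D\omega. \tag{40}$$

The first equations in (36) and (37) come from (30). The second ones are $J$ and $I$ applied to $\mu P=*d\psi$. Equation (38) is $N$ applied to (31). Equations (39) and (40) are $\iota$ and $\delta\Gamma$ applied, respectively, to the two equations in (35).

Suppose first that all seven one-forms vanish and $\mu\neq2$. Then $t=0$, and $\rho$ and $\beta$ lie in $\mathbf{20}$. Equation (35) gives $\mu\rho=i\nu\Gamma\beta$ and $\mu\beta=-i\nu\Gamma\rho$, so either $\mu=\pm\nu$ or $\rho=\beta=0$. In the latter case $h$ and $r$ lie in $\mathbf{27}$, with $\mu r=\lambda Eh$ and $\mu Eh=r$. Then either $\mu^2=\lambda$, or $h=r=0$ and the whole fluctuation vanishes by (29).

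Otherwise (36)–(40) have a nonzero solution in some block. Define

$$\Theta=\mu^2-2\mu-\lambda+9\nu^2,\qquad \zeta=(\mu-\tfrac12)\eta+3\mathcal D\omega.$$

Using (22) and the second equation in (37), we solve (38) and (39) for $u$ and $j$:

$$6u=(2\mu-3)\eta-\zeta-6\nu\mu v,\qquad 3j=(2-\mu)\zeta+(2\lambda+12\nu^2)\eta+3\nu(2\mu^2-3\lambda+1-12\nu^2)v.$$

Equations (36) and (40) then reduce to

$$\Theta v=2\nu\eta,\qquad \Theta\zeta+d\delta(\zeta-2\mu\eta)=18\nu(\mu-\tfrac12)\big[(\mu-\tfrac12)^2-\mathcal D^2\big]v. \tag{41}$$

In a block of type (I) we have $\tau=0$ and $d\delta=0$. Up to a sign, the determinant of (37) and (41) in $(v,\eta,\omega)$ is

$$\big[(\mu-\tfrac12)^2-\sigma^2\big]\big[\Theta^2-36\nu^2(\mu-\tfrac12)^2\big]=\big[(\mu-\tfrac12)^2-\sigma^2\big]\prod_\pm\Big[(\mu-1\mp3\nu)^2-(\lambda+1\pm3\nu)\Big]. \tag{42}$$

In a block of type (II), the roots of $\Theta$ are those of the last factors in (42) at $\nu=0$. If $\Theta\ne0$ and $\mu\ne0,2$, then (41) gives $v=0$ and $(\mu-2)\zeta=2d\delta\eta$. Together with (37) this says

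$$\big[(\mu-2)(\mu-\tfrac12\pm\mathcal D)-2d\delta\big](\eta\pm3\omega)=0. \tag{43}$$

With $\mu=1+2\ell$, the two determinants give the cubic (27) with its two signs.

This exhausts the bosonic fluctuations. Apart from $m^2=0,2$, every mass belongs to one of four families:

$$\begin{aligned}&\text{(a)}\quad m^2=\lambda,\quad\lambda+2,\quad\lambda\pm\nu,\\&\text{(b)}\quad m^2=\lambda+\tfrac12\pm\sigma,\\&\text{(c)}\quad m^2=Q^2\pm Q,\qquad Q^2\in\{\lambda,\ \lambda+\tfrac12+\sigma,\ \lambda+1+3\nu,\ \lambda+1-3\nu\},\\&\text{(d)}\quad m^2=\lambda+1+2\ell,\qquad \ell\text{ a root of (27)}.\end{aligned} \tag{44}$$

The entries containing $\sigma$ or $3\nu$ arise only in representations that contain one-forms, where $\sigma$ is real by (22).

We now compare (44) with the bound. Family (a) is non-negative, because $\lambda\pm\nu$ are Casimirs. By (22),

$$\lambda+\tfrac12\pm\sigma=3\nu^2+(\sigma\pm\tfrac12)^2,\qquad \lambda+1\pm3\nu=\sigma^2+3(\nu\pm\tfrac12)^2.$$

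So family (b) is non-negative. In family (c), $Q$ is real and $m^2+\frac14=(Q\pm\frac12)^2\ge0$.

For family (d), the left side of (27) equals $\pm\lambda k$ at $\ell=\pm k$, and $\mp(\lambda+\frac38)k$ at $\ell=\pm k/2$. The right side lies between $-\lambda k$ and $\lambda k$. All three roots are therefore real and lie in $[-k,k]$, which gives

$$m^2+\tfrac14=k^2+1+2\ell\ge(k-1)^2\geq 0 .$$

Finally, the bound is never saturated. Saturation would require $k=1$ or $Q^2=\frac14$. Since $18\lambda$ and $18\nu$ are integers, the only candidate is $\lambda+\frac12+\sigma=\frac14$. By (22) this implies $12(18\nu)^2=(36\lambda+9)(27-36\lambda)$, whose left side is even and right side odd. We conclude that

$$m^2\ \text{is real and}\quad m^2L^2>-\tfrac14\quad\text{for every bosonic mode.} \tag{45}$$

**The $AdS_2\times M_8$ solution is therefore perturbatively stable at all Kaluza-Klein levels.**

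Let us compare with [12], where $L^{-2}=12$. The seven modes kept there are singlets of one $SU(3)$ and lie in the $\mathbf 1$, $\mathbf 8$ and $\mathbf{27}$ of the other. The singlet has $m^2L^2=2$, or $m^2=24$. The $\mathbf{27}$ has $Q^2=\lambda=\frac43$, which gives $16\pm8\sqrt3$. These match the values $24$, $2.14$ and $29.85$ of [12].

For the octet we find $Q^2=3$ and $m^2=36\pm12\sqrt3$, whereas [12] lists $12$ and $30$. The difference can be traced explicitly. Eq. (55) of [12] preserves the plane $(B,C,E,D,\beta,\xi,\gamma)=(-\frac x2,x,x,-x,0,\xi,0)$, on which its mass matrix is $\left(\begin{smallmatrix}36&48\\9&6\end{smallmatrix}\right)$. The lower eigenvalue, $21-\sqrt{657}$, would in fact violate the bound $m^2\ge-3$. However, by (30) these modes source the Kaluza-Klein vector $v$, which that ansatz omits. Including it adds $12\cdot\frac52=30$ to the last entry of the matrix, and the eigenvalues become $36\pm12\sqrt3$.

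## 4. Conclusions

The two solutions behave differently once inhomogeneous modes are allowed. The stretched $AdS_5\times CP^3$ has fourteen scalars with $m^2L^2=-16/3$. It is unstable already in classical supergravity, whatever its nonperturbative decay channels may be. Of the two homogeneous solutions on $CP^3$, only the Fubini-Study one satisfies the BF bound.

For $AdS_2\times SU(3)$ and its smooth quotients, every bosonic mode lies strictly above the bound. Together with $m^2=0,2$, the list (44) contains all the masses. Some of its entries are absent in small representations, and we have not counted multiplicities, since stability does not depend on them.

Our analysis is linear and classical. It does not address backreaction in $AdS_2$ or decay by brane nucleation. If the conjecture of [5] applies to this vacuum, the decay must come from effects beyond linearized supergravity. It would also be interesting to apply the method of Section 2 to the flag manifold vacua of [10], which include the analogue of the stretched solution on the twistor space of $CP^2$.
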